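\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\ssec}{\subsection}
\newcommand{\sssec}{\subsubsection}
\newcommand{\on}{\operatorname}
\newcommand{\BC}{\mathbb C}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BR}{\mathbb R}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\BT}{\mathbb T}
\newcommand{\CC}{\mathcal C}
\newcommand{\CF}{\mathcal F}
\newcommand{\CM}{\mathcal M}
\newcommand{\CO}{\mathcal O}
\newcommand{\CX}{\mathcal X}
\newcommand{\fc}{\mathfrak c}
\newcommand{\CH}{\on{CH}}
\newcommand{\Ext}{\on{Ext}}
\newcommand{\RHom}{R\mathcal{H}om}
\newcommand{\rk}{\on{rk}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\se}{\sqrt e\,}
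\newcommand{\sz}[1]{\sqrt{0^{\,!}_{#1}}\,}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}

\begin{document}

\title[Integral virtual cycles on Calabi--Yau fourfolds]
{Virtual cycles with integer coefficients \\ for curves on Calabi--Yau fourfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\tableofcontents

\section*{Introduction}

\ssec{The problem}

\sssec{}

Let $X$ be a Calabi--Yau fourfold, i.e., a smooth connected projective fourfold over $\BC$ with a trivialization
of its canonical bundle. Let $M$ be an oriented projective moduli space of sheaves on $X$, of real virtual dimension $2d$.

\medskip

The space $M$ has two virtual classes. Borisov and Joyce \cite{BJ} used derived differential geometry to define
$$[M]^{\vir}_{\on{BJ}}\in H_{2d}(M,\BZ),$$
and Oh and Thomas \cite{OT1} used intersection theory to define
$$[M]^{\vir}_{\on{OT}}\in \CH_d(M)\otimes \BZ[\tfrac12].$$
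By \cite{OT2}, they have the same image in $H_{2d}(M,\BZ[\frac12])$. The first class is integral and the second is algebraic.
The problem that we address is whether both come from one class in $\CH_d(M)$.
A positive answer says in particular that $[M]^{\vir}_{\on{BJ}}$ is the class of an algebraic cycle.

\sssec{}

The denominators in \cite{OT1} have a definite source. The virtual class is a localized form of the square root Euler class
of an $SO(2n)$-bundle $E$. Edidin and Graham \cite{EG1} showed that $2^{n-1}$ times this characteristic class is algebraic.
Field and Totaro showed that the class itself is in general \emph{not} algebraic, see \cite{Fi} and \cite[Sect. 1]{OT1}.

\medskip

Hence an argument that removes the denominators has to use some property of those $E$ which arise from sheaves on $X$.
In special geometries, for instance when the sheaves are pushed forward from a threefold, the obstruction theory has an
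evident isotropic half, and the virtual class is integral; see \cite{CL,OT1}. As far as we know, the problem was open beyond
such cases, even for stable pairs. The general constructions in \cite{OT1,KP,Pa,BKP} all invert $2$.

\ssec{The results}

\sssec{}

We solve the problem for the moduli spaces that are used to count points and curves, with no assumption on $X$.

\begin{thm} \label{t:curves}
Let $X$ be a Calabi--Yau fourfold, and let $M$ be one of the following, with fixed Chern character:
\begin{itemize}
\item the Hilbert scheme of subschemes of $X$ of dimension $\leq 1$;
\item the moduli space of Pandharipande--Thomas stable pairs on $X$;
\item a fine projective moduli space of stable sheaves on $X$ of dimension $\leq 1$.
\end{itemize}
Then every orientation of $M$ determines a canonical class
$$[M]^{\vir}_\BZ\in \CH_d(M),$$
whose image in $\CH_d(M)\otimes \BZ[\frac12]$ is $[M]^{\vir}_{\on{OT}}$ and whose image in $H_{2d}(M,\BZ)$ is $[M]^{\vir}_{\on{BJ}}$.
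\end{thm}

This class is deformation invariant in the same sense as the class of Oh and Thomas, see Proposition \ref{p:deform}.
We take the orientation as given. For its existence we refer to Joyce and Upmeier \cite{JU}, who impose a condition on
$H^3(X,\BZ)$, and to Karpov \cite{Ka} in the case of stable pairs.

\sssec{}

For sheaves of arbitrary Chern character we obtain a criterion in terms of the second Chern class.

\begin{thm} \label{t:general}
Assume that $H^1(X,\BZ/2)=0$ and $\on{Br}(X)[2]=0$. Let $M$ be an oriented fine projective moduli space of stable sheaves
on $X$, of real virtual dimension $2d$. Suppose that the map
\begin{equation} \label{e:c2}
c_2:M(\BC)\to \CH^2(X)\otimes \BQ
\end{equation}
is constant on each connected component of $M$. Then the conclusion of Theorem \ref{t:curves} holds for $M$.
\end{thm}

The assumptions on $X$ hold for all complete intersections in projective space, such as the sextic.
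The assumption on $M$ holds if its components are rationally chain connected. When $X$ is a complete intersection,
the Bloch--Beilinson conjectures imply that it holds for every $M$ (Corollary \ref{c:ci}).

\medskip

We stress that for arbitrary sheaves our answer is conditional: we do not know how to remove the assumption on \eqref{e:c2}.

\sssec{}

Both theorems follow from a statement about quadratic forms. For a perfect complex $F$ on a Calabi--Yau fourfold over a field $K$,
Serre duality makes $\Ext^2(F,F)$ into a quadratic space. We show that its Witt class is additive in $F$, and hence is defined on
the Grothendieck group $K_0$. We then show that it vanishes on the third step of the filtration of $K_0$ by codimension of support.
It follows that \emph{the Witt class of $\Ext^2(F,F)$ depends only on the rank of $F$ and on $c_2(F)\in \CH^2$}.
This is Theorem \ref{t:witt}.

\medskip

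We apply it with $K$ the function field of an arbitrary subvariety of $M$. In the situations above we find that the bundle $E$
has a maximal isotropic subspace over the residue field of every point of $M$. This weak form of local triviality is enough to
define the square root Euler class over $\BZ$, however singular $M$ may be.

\sssec{}

The last step is an adaptation of known ideas. Edidin and Graham \cite{EG1,EG2} proved that Zariski locally trivial bundles have
integral characteristic classes. Kiem and Park \cite{KP} constructed the localized square root Euler class by blowing up.
The new ingredient is the computation of the Witt class. Its first two invariants, the discriminant and the Clifford invariant, are the ones that
enter the study of orientations in \cite{JU,Ka} and of spin structures in \cite{Ku}. Our argument needs the whole class.

\ssec{Organization of the paper}

\sssec{}

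In Sect.~\ref{s:prelim} we recall what we need from \cite{OT1,OT2}. In Sect.~\ref{s:euler} we define the integral square root Euler class,
and in Sect.~\ref{s:witt} we compute the Witt class. These two sections are independent of each other.

\medskip

Theorem \ref{t:curves} is proved in Sect.~\ref{s:curves}, and Theorem \ref{t:general} in Sect.~\ref{s:general}.
In Sect.~\ref{s:questions} we state what remains open.

\section{Preliminaries and conventions} \label{s:prelim}

\ssec{Intersection theory}

\sssec{}

Outside Sect.~\ref{s:witt}, schemes are quasi-projective over $\BC$, unless they are obtained by an explicit extension of scalars.
A variety is an integral scheme. Chow groups have integer coefficients.

\sssec{} \label{sss:top Chern}

Let $V$ be a vector bundle of rank $r$ on $Y$, and let $s$ be a section with zero scheme $Z(s)$. We write
$$e(V,s):\CH_*(Y)\to \CH_{*-r}(Z(s))$$
for the localized top Chern class, i.e., the refined Gysin map of the zero section of $V$. It has the following properties,
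see \cite[Chapter 6 and Sect. 19.2]{Fu}.

\begin{itemize}

\item[(i)] It commutes with proper pushforward, flat pullback and refined Gysin maps, and $e(V,0)=c_r(V)$.

\item[(ii)] Let $0\to V'\to V\to V''\to 0$ be an exact sequence of bundles. Let $s''$ be the image of $s$ in $V''$, and let $s'$ be the induced
section of $V'$ over $Z(s'')$. Then $e(V,s)=e(V',s')\circ e(V'',s'')$.

\item[(iii)] In Borel--Moore homology, $e(V,s)$ is the cap product with the pullback along $s$ of the Thom class of $V$.

\end{itemize}

\ssec{Orthogonal bundles}

\sssec{}

An orthogonal bundle is a vector bundle $E$ with a non-degenerate symmetric bilinear form. Suppose that $\rk E=2n$.
A \emph{Lagrangian} in $E$ is an isotropic subbundle of rank $n$.

\medskip

An orientation of $E$ attaches a locally constant sign $\eps(\Lambda)=\pm1$ to every Lagrangian $\Lambda$ in a pullback of $E$,
see \cite[Sect. 2]{OT1}. Over a field we have
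$$\eps(\Lambda)\,\eps(\Lambda')=(-1)^{n-\dim(\Lambda\cap \Lambda')}.$$
If $B\subset E$ is an isotropic subbundle, we orient the \emph{reduction} $B^\perp/B$ by the rule $\eps(\Lambda/B)=\eps(\Lambda)$.
Over a field $K$, a quadratic space and any of its reductions have the same class in the Witt group $W(K)$.

\sssec{}

We call $E$ \emph{pointwise split} if, for every scheme-theoretic point $y\in Y$, the quadratic space $E\otimes k(y)$ has a Lagrangian
defined over $k(y)$. Equivalently, its class in $W(k(y))$ is zero. This property passes to pullbacks and to reductions.

\sssec{} \label{sss:real}

Let $E$ be oriented. Choose a maximal positive definite real subbundle $E_\BR\subset E$, so that $E=E_\BR\oplus iE_\BR$.
Then $E_\BR$ is oriented. For a Lagrangian $\Lambda$, the projection $\Lambda\to E_\BR$ is an isomorphism of real bundles, which multiplies
the orientation by $\eps(\Lambda)$, see \cite[Sect. 2]{OT1}.

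\medskip

If $s$ is an isotropic section of $E$, its projection $s^+$ to $E_\BR$ vanishes only along $Z(s)$. We let
$$u(E,s)\in H^{2n}(Y,Y-Z(s);\BZ)$$
be the pullback along $s^+$ of the Thom class of $E_\BR$.

\sssec{} \label{sss:OT operator}

For an oriented $E$ and an isotropic section $s$, Oh and Thomas define an operator
$$\se(E,s)_{\on{OT}}:\CH_*(Y)\otimes \BZ[\tfrac12]\to \CH_{*-n}(Z(s))\otimes \BZ[\tfrac12].$$
We use two of its properties. It commutes with proper pushforward, and it equals $\eps(\Lambda)\,e(\Lambda,s)$ whenever $s$ is a section of a
Lagrangian $\Lambda$. See \cite[Sect. 3]{OT1} and \cite[Sects. 4 and 5]{KP}.

\ssec{Moduli spaces and their virtual classes} \label{ss:moduli}

\sssec{}

Let $M$ be as in Theorem \ref{t:curves} or Theorem \ref{t:general}, and let $p:X\times M\to M$ be the projection. There is a universal object
$\CF$ on $X\times M$: the universal stable sheaf, ideal sheaf, or two-term complex. The virtual tangent complex is
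$$\BT=\tau^{[0,2]}\bigl(Rp_*\RHom(\CF,\CF)[1]\bigr)$$
for stable sheaves, and is the trace-free part of $Rp_*\RHom(\CF,\CF)[1]$ for Hilbert schemes and stable pairs. See \cite[Sect. 4]{OT1} and \cite{Pa,BKP}.

\medskip

Thus, for a point $x\in M$, the space $H^1(\BT_x)$ is $\Ext^2(\CF_x,\CF_x)$ or its trace-free part. Here $\BT_x$ is the derived fiber, and the $\Ext$ group is
computed on $X_{k(x)}$. Serre duality gives $H^1(\BT_x)$ a non-degenerate symmetric form.

\sssec{} \label{sss:resolution}

By \cite[Propositions 4.1 and 4.2]{OT1}, the complex $\BT$ with its Serre duality has a self-dual resolution
\begin{equation} \label{e:resolution}
B\overset{a}\longrightarrow E\overset{a^*}\longrightarrow B^*,
\end{equation}
where $B$ is a vector bundle and $E$ is an orthogonal bundle. Since the real virtual dimension $2\rk B-\rk E$ is even, we have $\rk E=2n$ and $d=\rk B-n$.

\medskip

For $x\in M$, the quadratic space $H^1(\BT_x)$ is the reduction of $E\otimes k(x)$ by the image of $a$. An orientation of $M$ orients $E$, and hence each
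$H^1(\BT_x)$. The resulting orientation of $H^1(\BT_x)$ does not depend on \eqref{e:resolution}.

\sssec{}

The intrinsic normal cone $\fc$ of $M$ (see \cite{BF}) is a closed substack of
$$h^1/h^0(\BT)=[\ker(a^*)/B].$$
Let $C\subset E$ be its preimage. This is a cone of pure dimension $\rk B$. By \cite[Sect. 4]{OT1}, the tautological section $\tau$ of $E|_C$ is isotropic.
Its zero scheme is $M$. The two virtual classes are given by
\begin{equation} \label{e:two classes}
[M]^{\vir}_{\on{OT}}=\se(E|_C,\tau)_{\on{OT}}\,[C] \qquad \text{and} \qquad [M]^{\vir}_{\on{BJ}}=u(E|_C,\tau)\cap [C].
\end{equation}
The first formula is the definition. The second is a theorem of \cite{OT2}, which identifies $[M]^{\vir}_{\on{BJ}}$ with the intersection of $C$ and $iE_\BR$
inside $E$. This identification holds in $H_{2d}(M,\BZ)$, see the Introduction of \cite{OT2}.

\section{The square root Euler class with integer coefficients} \label{s:euler}

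\ssec{The statement}

\sssec{}

In this section we consider triples $(Y,E,s)$, where $E$ is an oriented, pointwise split orthogonal bundle of rank $2n$ on $Y$, and $s$ is an isotropic section.

\begin{thm} \label{t:euler}
There is a unique way to attach to all such triples homomorphisms
$$\se(E,s):\CH_*(Y)\to \CH_{*-n}(Z(s))$$
so that the following two conditions hold.

\smallskip

\noindent{\em(a)} They commute with pushforward along projective morphisms $Y'\to Y$.

\smallskip

\noindent{\em(b)} If $s$ is a section of a Lagrangian $\Lambda\subset E$, then $\se(E,s)=\eps(\Lambda)\,e(\Lambda,s)$.

\smallskip

\noindent These homomorphisms commute with refined Gysin maps. After inverting $2$ they agree with $\se(E,s)_{\on{OT}}$.
In integral Borel--Moore homology they are given by the cap product with $u(E,s)$.
\end{thm}

\ssec{Proof of Theorem \ref{t:euler}}

\sssec{}

Let $V\subset Y$ be a closed subvariety. By a \emph{model} of $V$ we mean a projective birational morphism of varieties $f:V'\to V$, together with a
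Lagrangian $\Lambda\subset f^*E$ containing $f^*s$.

\medskip

Models exist. Indeed, $E$ is hyperbolic over the function field of $V$, so by Witt's theorem the vector $s$ lies in a Lagrangian over this field.
Take for $V'$ the closure of the corresponding point in the Grassmann bundle of $E|_V$. The tautological subbundle on $V'$ is isotropic and contains $s$,
because this is so at the generic point.

\sssec{}

The next lemma is a localized version of \cite[Theorem 1(c)]{EG1}.

\begin{lem} \label{l:two Lagr}
Suppose that $Y$ is a variety and that $\Lambda,\Lambda'\subset E$ are Lagrangians containing $s$. Then
$$\eps(\Lambda)\,e(\Lambda,s)[Y]=\eps(\Lambda')\,e(\Lambda',s)[Y].$$
\end{lem}

\begin{proof}

We first work over the function field $K$ of $Y$. If $\Lambda\neq \Lambda'$, choose $v\in \Lambda'-\Lambda$ and put
$$\Lambda_1=(\Lambda\cap v^\perp)+Kv.$$
This is a Lagrangian that meets $\Lambda$ in a hyperplane. It contains $\Lambda\cap\Lambda'$, and hence $s$, and its intersection with $\Lambda'$ is strictly
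larger than $\Lambda\cap \Lambda'$. Repeating, we join $\Lambda$ to $\Lambda'$ by a chain of Lagrangians containing $s$, in which consecutive members meet in a hyperplane.

\medskip

By Sect.~\ref{sss:top Chern}(i), we may replace $Y$ by a variety that is projective and birational over it. So we can assume that the members of the chain and
their consecutive intersections extend to subbundles of $E$. This reduces us to the case where $\Lambda$ and $\Lambda'$ have opposite signs and contain a common
subbundle $\Lambda_0$ of rank $n-1$, with $s$ a section of $\Lambda_0$.

\medskip

The line bundles $L=\Lambda/\Lambda_0$ and $L'=\Lambda'/\Lambda_0$ are isotropic subbundles of the rank $2$ orthogonal bundle $\Lambda_0^\perp/\Lambda_0$.
Their signs are opposite, so they are distinct in every fiber. Hence the form identifies $L'$ with $L^*$. By Sect.~\ref{sss:top Chern}(ii),
$$e(\Lambda',s)=e(\Lambda_0,s)\circ c_1(L')=-e(\Lambda_0,s)\circ c_1(L)=-e(\Lambda,s).$$

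\end{proof}

\sssec{}

For a closed subvariety $V\subset Y$ with a model $(V',\Lambda)$, we put
\begin{equation} \label{e:def}
\se(E,s)[V]:=\eps(\Lambda)\,f_*\bigl(e(\Lambda,s)[V']\bigr)\in \CH_*(Z(s)).
\end{equation}
Any two models are dominated by a common variety, projective and birational over $V$. So \eqref{e:def} is independent of the model by Lemma \ref{l:two Lagr}.
We extend it linearly to cycles. On cycles, condition (b) holds by construction.

\sssec{}

Let us check (a) on cycles. Let $g:Y_1\to Y$ be projective, let $V_1\subset Y_1$ be a closed subvariety, and put $V=g(V_1)$. Choose a model $(V',\Lambda)$ of $V$.
The component $V_1'$ of $V_1\times_V V'$ that dominates $V_1$, with the pullback of $\Lambda$, is a model of $V_1$.

\medskip

The pushforward of $[V_1']$ to $V'$ is $\deg(V_1/V)\,[V']$, where the degree is zero if $\dim V<\dim V_1$. Since $e(\Lambda,s)$ commutes with pushforward, we obtain
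$$g_*\bigl(\se(g^*E,g^*s)[V_1]\bigr)=\deg(V_1/V)\cdot \se(E,s)[V]=\se(E,s)\,g_*[V_1].$$

\sssec{}

Now let $r$ be a non-zero rational function on a closed subvariety $V\subset Y$, and let $(V',\Lambda)$ be a model of $V$. The divisor of $r$ on $V$ is the pushforward of
its divisor on $V'$. By (a) and (b) for cycles,
$$\se(E,s)\,\on{div}_V(r)=\eps(\Lambda)\,f_*\bigl(e(\Lambda,s)\,\on{div}_{V'}(r)\bigr)=0.$$
Thus \eqref{e:def} descends to $\CH_*(Y)$.

\sssec{}

The group $\CH_*(Y)$ is generated by the classes $f_*[V']$ of models. Therefore an identity between two operations that commute with projective pushforward can be
checked in the case when $s$ lies in a Lagrangian. This gives the uniqueness. It also reduces the last three assertions of the theorem to
Sect.~\ref{sss:top Chern}(i), to Sect.~\ref{sss:OT operator}, and to Sects.~\ref{sss:top Chern}(iii) and \ref{sss:real}, respectively. \qed

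\ssec{Compatibility with reduction}

\sssec{}

Let $C\subset E$ be a closed subscheme on which the tautological section $\tau$ is isotropic; we call such a subscheme isotropic. The zero scheme of $\tau$ is closed in $Y$,
so $\se(E|_C,\tau)$ gives a map
$$\sz{E}:\CH_*(C)\to \CH_{*-n}(Y).$$

\begin{lem} \label{l:reduction}
Let $B\subset E$ be an isotropic subbundle, and put $\ol E=B^\perp/B$. Let $\ol Z\subset \ol E$ be an isotropic closed subvariety, and let $Z\subset B^\perp\subset E$ be its preimage.
Then
$$\sz{E}[Z]=\sz{\ol E}[\ol Z].$$
\end{lem}

\begin{proof}

Choose a model $(\ol Z{}',\ol\Lambda)$ of $\ol Z$, with respect to the tautological section $\ol\tau$ of $\ol E$. The map $Z\to \ol Z$ is a $B$-torsor.
Hence $Z'=Z\times_{\ol Z}\ol Z{}'$ is a variety. Together with the preimage $\Lambda\subset B^\perp$ of $\ol\Lambda$ it is a model of $Z$, and $\eps(\Lambda)=\eps(\ol\Lambda)$.

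\medskip

By Sect.~\ref{sss:top Chern}(ii), we have $e(\Lambda,\tau)=e(B,\tau)\circ e(\ol\Lambda,\ol\tau)$ on $Z'$. The zero scheme of $\ol\tau$ in $Z'$ is the total space of $B$ over the
zero scheme of $\ol\tau$ in $\ol Z{}'$, and $e(\ol\Lambda,\ol\tau)[Z']$ is the flat pullback of $e(\ol\Lambda,\ol\tau)[\ol Z{}']$. On this total space, $\tau$ is the tautological
section of $B$. So $e(B,\tau)$ is inverse to the flat pullback, and
$$e(\Lambda,\tau)[Z']=e(\ol\Lambda,\ol\tau)[\ol Z{}'].$$
It remains to push forward to $Y$.

\end{proof}

\section{The Witt class of the obstruction space} \label{s:witt}

In this section $K$ is any field of characteristic zero, and $X$ is a smooth, projective, geometrically connected fourfold over $K$ with a trivialization of $\omega_X$.

\ssec{The statement}

\sssec{}

Let $F$ be a perfect complex on $X$. Composition and the trace define pairings
$$\Ext^i(F,F)\otimes \Ext^{4-i}(F,F)\to \Ext^4(F,F)\overset{\on{tr}}\longrightarrow H^4(X,\CO_X)\simeq K.$$
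They are perfect by Serre duality, and graded symmetric because the trace vanishes on graded commutators. In particular, $\Ext^2(F,F)$ is a non-degenerate quadratic space.
We denote its class by
$$w(F)\in W(K).$$
It is compatible with extension of $K$, and it does not change if we tensor $F$ with a line bundle.

\begin{thm} \label{t:witt}
There is a homomorphism $\ol w:\CH^2(X)\to W(K)$ such that, for every perfect complex $F$ on $X$,
$$w(F)=\rk(F)\cdot w(\CO_X)+\ol w(c_2(F)).$$
\end{thm}

The proof occupies the rest of this section.

\ssec{Passing to K-theory}

\sssec{}

We begin with a standard observation about the middle cohomology of a self-dual complex.

\begin{lem} \label{l:dvr}
Let $R=K[t]_{(t)}$. Let $P$ be a perfect complex over $R$ with a symmetric pairing $P\otimes P\to R[-4]$ that induces an isomorphism $P\simeq P^\vee[-4]$.
Then the form on $N:=H^2(P)/\on{torsion}$ is unimodular, and $N/tN$ is a reduction of $H^2(P\otimes^L_R K)$.
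\end{lem}

\begin{proof}

The self-duality and the universal coefficient formula give an exact sequence
$$0\to \Ext^1_R(H^3(P),R)\to H^2(P)\to \on{Hom}_R(H^2(P),R)\to 0.$$
Hence $N$ is unimodular, and the torsion submodules of $H^2(P)$ and $H^3(P)$ are isomorphic. We also have
$$0\to H^2(P)/t\to H^2(P\otimes^L_R K)\to H^3(P)[t]\to 0.$$

Let $T\subset H^2(P)/t$ be the image of the torsion submodule. The form on $H^2(P)/t$ is obtained from an $R$-valued form, so $T$ is orthogonal to $H^2(P)/t$.
Moreover, $\dim T=\dim H^3(P)[t]$, which is the codimension of $H^2(P)/t$. Therefore $T^\perp=H^2(P)/t$ and $T^\perp/T=N/tN$.

\end{proof}

\begin{prop} \label{p:additive}
The assignment $F\mapsto w(F)$ defines a homomorphism $w:K_0(X)\to W(K)$.
\end{prop}

\begin{proof}

Consider first a direct sum $F'\oplus F''$. Its $\Ext^2$ is the orthogonal sum of $\Ext^2(F',F')$, of $\Ext^2(F'',F'')$, and of
$$\Ext^2(F',F'')\oplus \Ext^2(F'',F').$$
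The last space is hyperbolic, since both of its summands are isotropic. So $w(F'\oplus F'')=w(F')+w(F'')$.

\medskip

Now let $F'\to F\to F''\overset{\delta}\to F'[1]$ be an exact triangle. Let $R$ be as in Lemma \ref{l:dvr}, and let $G$ be the fiber of
$$t\cdot \delta:F''_R\to F'_R[1]$$
on $X_R$. The restriction of $G$ to the closed fiber is $F'\oplus F''$, and its restriction to the generic fiber is isomorphic to $F_{K(t)}$.

\medskip

Apply Lemma \ref{l:dvr} to $P=R\on{Hom}(G,G)$, which is self-dual by relative Serre duality. We obtain a unimodular form $N$ over $R$ with
$$[N\otimes K(t)]=w(F)_{K(t)} \quad\text{and}\quad [N/tN]=w(F'\oplus F'').$$
The first residue homomorphism $W(K(t))\to W(K)$ at $t=0$ sends $[N\otimes K(t)]$ to $[N/tN]$, and $w(F)_{K(t)}$ to $w(F)$. Hence $w(F)=w(F')+w(F'')$.

\end{proof}

\ssec{Sheaves supported on curves}

\sssec{}

Let $\on{Fil}^i\subset K_0(X)$ be the subgroup generated by the coherent sheaves whose support has codimension $\geq i$. The assignment $Z\mapsto [\CO_Z]$ defines surjections
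\begin{equation} \label{e:graded}
\CH^i(X)\to \on{Fil}^i/\on{Fil}^{i+1},
\end{equation}
see \cite[Example 15.1.5]{Fu}.

\begin{prop} \label{p:Fil3}
The homomorphism $w$ vanishes on $\on{Fil}^3$.
\end{prop}

\sssec{}

We use the following smoothing theorem. On a smooth projective variety of dimension $m$ over a field of characteristic zero, the group $\CH_j$ is generated by classes of smooth
subvarieties whenever $2j<m$. This is proved in \cite{KV}; the case $j=1$, which is the one we need, goes back to Hironaka \cite{Hi}.

\medskip

By this theorem and \eqref{e:graded}, the group $\on{Fil}^3$ is generated by the classes $[\CO_Z]$, where $Z\subset X$ is a closed point or a smooth curve.
In each case we will exhibit an isotropic $K$-subspace of half dimension in $\Ext^2(\CO_Z,\CO_Z)$.

\sssec{}

Let $Z$ be a closed point, with residue field $K'$ and tangent space $T$. The algebra $\Ext^*(\CO_Z,\CO_Z)$ is the exterior algebra of the $4$-dimensional $K'$-vector space $T$.
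For a non-zero $v\in T$, the subspace
$$v\wedge T\subset \textstyle\bigwedge^2T$$
has half the dimension. The product of any two of its elements is zero, so it is isotropic.

\sssec{}

Let $Z$ be a smooth curve, with normal bundle $N$. Put $A=\RHom(\CO_Z,\CO_Z)$. Its cohomology sheaves are the bundles $\bigwedge^qN$ on $Z$, so we have an exact sequence
$$0\to H^1(Z,N)\to \Ext^2(\CO_Z,\CO_Z)\to H^0(Z,\textstyle\bigwedge^2N)\to 0.$$
Since $\omega_X$ is trivial, we have $\bigwedge^3N\simeq \omega_Z$, and hence $\bigwedge^2N\simeq N^*\otimes \omega_Z$. By Serre duality on $Z$, the two outer terms have the same dimension.

\medskip

The subspace $H^1(Z,N)$ is the image of $H^2(X,\tau^{\leq 1}A)$. The multiplication $\tau^{\leq 1}A\otimes^L\tau^{\leq 1}A\to A$ factors through $\tau^{\leq 2}A$, and
$$H^4(X,\tau^{\leq 2}A)=0$$
because $Z$ has dimension $1$. So $H^1(Z,N)$ is isotropic. This proves Proposition \ref{p:Fil3}. \qed

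\ssec{Proof of Theorem \ref{t:witt}}

\sssec{}

The subgroup $\on{Fil}^2$ consists of the classes with zero rank and trivial determinant. For $i=2$ the map \eqref{e:graded} is an isomorphism, with inverse $-c_2$;
see \cite[Example 15.3.6]{Fu}. By Propositions \ref{p:additive} and \ref{p:Fil3}, there is therefore a unique homomorphism $\ol w$ with
$$w(\xi)=\ol w(c_2(\xi)) \quad\text{for all } \xi\in \on{Fil}^2.$$

\medskip

Let $F$ have rank $r$, and put
$$\xi=[F]-(r-1)[\CO_X]-[\det F].$$
Then $\xi\in \on{Fil}^2$, and $c_2(\xi)=c_2(F)$ by the Whitney formula. Since $w(\det F)=w(\CO_X)$, we obtain
$$w(F)=r\cdot w(\CO_X)+w(\xi)=r\cdot w(\CO_X)+\ol w(c_2(F)).$$
\qed

\section{Construction in the case of curves} \label{s:curves}

We return to the setting of Sect.~\ref{ss:moduli}.

\ssec{The virtual cycle of a split moduli space}

\sssec{}

Let us say that $M$ is \emph{split} if the quadratic space $H^1(\BT_x)$ is hyperbolic over $k(x)$ for every scheme-theoretic point $x\in M$.
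By Sect.~\ref{sss:resolution}, this is equivalent to the bundle $E$ in \eqref{e:resolution} being pointwise split.

\medskip

For an oriented split $M$, we define
\begin{equation} \label{e:vir}
[M]^{\vir}_\BZ:=\sz{E}[C]\in \CH_d(M).
\end{equation}

\begin{prop} \label{p:vir}
The class \eqref{e:vir} does not depend on the resolution \eqref{e:resolution}. It maps to $[M]^{\vir}_{\on{OT}}$ and to $[M]^{\vir}_{\on{BJ}}$.
\end{prop}

The second assertion follows from \eqref{e:two classes} and Theorem \ref{t:euler}. To prove the first, we will rewrite \eqref{e:vir} in terms of $\BT$ and $\fc$ alone.

\sssec{}

The map $C\to \fc$ is a $B$-torsor. So the irreducible components $C_i$ of $C$ correspond bijectively to the components $\fc_i$ of $\fc$, with the same multiplicities $m_i$.
We give the components their reduced structure.

\medskip

Fix $i$. Let $V\subset M$ be the closure of the image of $\fc_i$, and let $\eta$ be its generic point. The fiber of $\fc_i$ over $\eta$ is a closed substack of
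$[H^1(\BT_\eta)/H^0(\BT_\eta)]$, where the action is trivial. It therefore corresponds to a closed subvariety
$$\Gamma\subset H^1(\BT_\eta).$$
The data $(m_i,V,\Gamma)$ do not depend on the resolution.

\sssec{}

Choose a projective birational morphism of varieties $f:V'\to V$ such that the image of $a$ at $\eta$ extends to a subbundle $B'\subset f^*E$.
This subbundle is isotropic, it contains the image of $f^*a$, and its quotient by this image is a torsion sheaf. The kernel of $f^*a^*$ equals $B'^\perp$,
since both are saturated subsheaves with the same generic fiber. Hence
$$\ol E:=B'^\perp/B'\simeq \mathcal H^1(Lf^*\BT)/\on{torsion}.$$

Let $\ol Z$ be the closure of $\Gamma$ in $\ol E$. Its preimage $Z\subset B'^\perp$ is the closure in $f^*E$ of the generic fiber of $C_i$. So the map $Z\to C_i$ is projective
and birational. By Theorem \ref{t:euler}(a) and Lemma \ref{l:reduction},
\begin{equation} \label{e:intrinsic}
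\sz{E}[C_i]=f_*\,\sz{f^*E}[Z]=f_*\,\sz{\ol E}[\ol Z].
\end{equation}

\sssec{}

Given two resolutions, we can use the same $V'$ for both. They then produce the same bundle $\ol E$ and the same subvariety $\ol Z$. The form and the orientation of $\ol E$ are
also the same, because they are determined by the generic fiber $H^1(\BT_\eta)$. So the right-hand side of \eqref{e:intrinsic} is the same for both resolutions.
Summing over $i$ with the multiplicities $m_i$, we obtain Proposition \ref{p:vir}. \qed

\ssec{Proof of Theorem \ref{t:curves}} \label{ss:proof curves}

\sssec{}

By Proposition \ref{p:vir}, it suffices to show that $M$ is split. Let $x\in M$, put $K=k(x)$, and let $F=\CF_x$ be the corresponding complex on $X_K$.

\medskip

If $M$ parameterizes sheaves of dimension $\leq 1$, then $[F]\in \on{Fil}^3$. So $w(F)=0$ by Proposition \ref{p:Fil3}.

\medskip

If $M$ is a Hilbert scheme or a space of stable pairs, then $[F]-[\CO]\in \on{Fil}^3$. So $w(F)=w(\CO)$. Since $F$ has rank $1$, the identity and trace maps give an
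orthogonal decomposition
$$\Ext^2(F,F)\simeq \Ext^2(F,F)_0\perp \Ext^2(\CO,\CO).$$
Hence the trace-free part $\Ext^2(F,F)_0=H^1(\BT_x)$ has Witt class zero. \qed

\begin{rem}
The Lagrangians that exist at the individual points of $M$ need not fit into a subbundle. For example, let $X$ be a sextic, and let $M=X$ parameterize the sheaves of length one.
The obstruction bundle is $\bigwedge^2T_X$. A Lagrangian in it is the same as a line subbundle of $T_X$ or of $T_X^*$. But if $h$ is the hyperplane class, then
$$c_4(T_X(m))=(m^4+15m^2-70m+435)\,h^4\neq 0 \quad\text{for all } m\in \BZ.$$
So there is no such line subbundle.
\end{rem}

\ssec{Deformation invariance}

\sssec{}

Let $S$ be a smooth connected curve, and let $\CX\to S$ be a smooth projective family of fourfolds with a trivialization of $\omega_{\CX/S}$.
Let $\CM\to S$ be a relative moduli space of one of the kinds listed in Theorem \ref{t:curves}.

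\medskip

Suppose that the relative virtual tangent complex has an oriented resolution \eqref{e:resolution}, and that the preimage $\CC\subset E$ of the relative intrinsic normal cone is isotropic.
This is the setting in which the Oh--Thomas class is known to be deformation invariant, see \cite{Pa,BKP}.

\begin{prop} \label{p:deform}
There is a class in $\CH_{d+1}(\CM)$ whose Gysin restriction to the fiber $M_t$ equals $[M_t]^{\vir}_\BZ$, for every $t\in S(\BC)$.
\end{prop}

\begin{proof}

The argument of Sect.~\ref{ss:proof curves} applies to any Calabi--Yau fourfold over a field of characteristic zero. So $E$ is pointwise split on all of $\CM$, and the class
$\sz{E}[\CC]$ is defined.

\medskip

Let $i_t$ be the inclusion of $t$ into $S$, and let $C_t$ be the cone of $M_t$. By Theorem \ref{t:euler}, the operator $\sz{E}$ commutes with $i_t^!$. So it suffices to know that
$$i_t^![\CC]=[C_t] \quad\text{in } \CH_*(\CC\times_S\{t\}).$$
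This is the usual base change identity for cones, cf. \cite[Proposition 7.2]{BF}. Let us recall why it holds over $\BZ$.

\medskip

Choose a closed embedding of $\CM$ into a scheme $P$ smooth over $S$. The identity $i_t^![C_{\CM/P}]=[C_{M_t/P_t}]$ for ordinary normal cones follows from the commutativity of
intersections with Cartier divisors \cite[Theorem 2.4]{Fu}, applied on the deformation to the normal cone. The fiber product of $\CC$ and $C_{\CM/P}$ over the relative
intrinsic normal cone is a torsor under a vector bundle over each of them. Flat pullback to such a torsor is an isomorphism on Chow groups and commutes with $i_t^!$.
So the identity passes to $\CC$.

\end{proof}

\section{Construction for sheaves of arbitrary Chern character} \label{s:general}

\ssec{A criterion for splitting}

\sssec{}

Let $X$ again be defined over $\BC$, and let $K$ be the function field of a complex variety. We call a class in $\CH^2(X_K)$ \emph{constant} if it comes from $\CH^2(X)$.

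\begin{prop} \label{p:criterion}
Let $F$ be a perfect complex on $X_K$ such that $c_2(F)$ is congruent to a constant class modulo $2\CH^2(X_K)$. If $\Ext^2(F,F)$ has even dimension, then it is hyperbolic.
\end{prop}

\begin{proof}

Since $-1$ is a square in $K$, we have $2W(K)=0$. So $\ol w$ vanishes on $2\CH^2(X_K)$. Every constant class is the second Chern class of $\xi_K$ for some
$\xi\in \on{Fil}^2\subset K_0(X)$, and $\ol w$ sends it to $w(\xi)_K$.

\medskip

By Theorem \ref{t:witt}, the class $w(F)$ therefore lies in the image of $W(\BC)=\BZ/2$. An element of this image is determined by the parity of its dimension.

\end{proof}

\ssec{Torsion cycles}

\sssec{}

The hypothesis of Theorem \ref{t:general} controls $c_2$ only up to torsion. The next lemma deals with the torsion.

\begin{lem} \label{l:torsion}
Assume that $H^1(X,\BZ/2)=0$ and $\on{Br}(X)[2]=0$. Then every $2$-primary torsion class in $\CH^2(X_K)$ is constant.
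\end{lem}

\begin{proof}

Write $K=\BC(V)$ with $V$ smooth. Successive specialization to a closed point of $V$ (see \cite[Sect. 20.3]{Fu}) gives a retraction of $\CH^2(X)\to \CH^2(X_K)$.
So $\CH^2(X_K)=\CH^2(X)\oplus A$, and we need to show that $A[2]=0$. Hence it suffices to treat classes killed by $2$.

\medskip

In the rest of the proof, cohomology is \'etale with coefficients in $\BZ/2$. For a smooth variety $Y$ over a field containing $\BC$, let $NH^3(Y)$ be the kernel of the restriction
from $H^3(Y)$ to the generic point. The theorems of Bloch--Ogus \cite{BO} and Merkurjev--Suslin \cite{MS} give a natural exact sequence
\begin{equation} \label{e:MS}
0\to H^1_{\on{Zar}}(Y,\mathcal K_2)/2\to NH^3(Y)\to \CH^2(Y)[2]\to 0,
\end{equation}
see \cite[Sect. 3]{CT}. The image of the first map contains the products $(f)\cup [D]$, where $f$ is a non-zero element of the ground field and $D$ is a divisor.

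\medskip

Take $Y=X_K$. Since $H^1(X)=0$, the K\"unneth formula gives
$$H^3(X_K)=H^3(K)\oplus \bigl(H^1(K)\otimes H^2(X)\bigr)\oplus H^3(X).$$
Since $\on{Br}(X)[2]=0$, we have $H^2(X)=\on{Pic}(X)/2$. So the middle summand lies in the image of the first map in \eqref{e:MS}. Hence every element of $\CH^2(X_K)[2]$ comes from a class
$$\alpha+\beta\in NH^3(X_K), \qquad \alpha\in H^3(K),\ \beta\in H^3(X).$$

By \cite{BO}, the class $\alpha+\beta$ vanishes on every local ring of $X_K$. Restricting it to a $K$-point that comes from $X(\BC)$, we get $\alpha=0$.
So $\beta$ vanishes over the field $K(X)=\BC(X)(V)$. The map $H^3(\BC(X))\to H^3(\BC(X)(V))$ is injective, because $V$ has a smooth rational point.
Thus $\beta\in NH^3(X)$, and its image in $\CH^2(X_K)[2]$ is constant.

\end{proof}

\ssec{Proof of Theorem \ref{t:general}}

\sssec{}

By Proposition \ref{p:vir}, we have to show that $M$ is split. Let $x\in M$, let $V$ be the smooth locus of the closure of $x$, and put $K=k(x)=\BC(V)$. Choose $t_0\in V(\BC)$, and set
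$$\gamma=c_2(\CF_x)-c_2(\CF_{t_0})_K\in \CH^2(X_K).$$

\sssec{}

We claim that $\gamma$ is torsion. The argument is that of Bloch and Srinivas \cite{BS}.

\medskip

Choose a countable algebraically closed subfield $k_0\subset \BC$ over which $X$, $V$, $t_0$ and $\CF|_{X\times V}$ are defined. Denote the resulting varieties over $k_0$ by $X_0$ and $V_0$,
and put $K_0=k_0(V_0)$. Then $\gamma$ comes from a class $\gamma_0\in \CH^2((X_0)_{K_0})$.

\medskip

An embedding $K_0\hookrightarrow \BC$ over $k_0$ defines a point $t\in V(\BC)$. Extension of scalars along this embedding sends $\gamma_0$ to
$$c_2(\CF_t)-c_2(\CF_{t_0})\in \CH^2(X),$$
which is torsion by the assumption on \eqref{e:c2}. Extension of the ground field has torsion kernel on Chow groups. Hence $\gamma_0$ is torsion, and so is $\gamma$.

\sssec{}

The $2$-primary part of $\gamma$ is constant by Lemma \ref{l:torsion}, and the part of odd order is divisible by $2$. So $c_2(\CF_x)$ is congruent to a constant class modulo $2$.
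The dimension of $\Ext^2(\CF_x,\CF_x)$ has the parity of $\rk E$, which is even. By Proposition \ref{p:criterion}, this space is hyperbolic. \qed

\ssec{Complete intersections}

\sssec{}

Let $X$ be a Calabi--Yau fourfold that is a complete intersection in projective space. By the Lefschetz hyperplane theorem, $X$ is simply connected, $H^2(X,\BZ)$ is generated by the
hyperplane class, and $H^3(X,\BZ)=0$. So $X$ satisfies the assumptions of Theorem \ref{t:general}. By \cite{JU}, its moduli spaces of sheaves are orientable.

\begin{cor} \label{c:ci}
Let $X$ be as above, and let $M$ be a fine projective moduli space of stable sheaves on $X$, of even real virtual dimension. The conclusion of Theorem \ref{t:curves} holds for $M$ in each
of the following cases:

\smallskip

\noindent{\em(a)} Every connected component $M'$ of $M$ has $\CH_0(M')\otimes \BQ=\BQ$.

\smallskip

\noindent{\em(b)} Every algebraically trivial class in $\CH^2(X)$ is torsion.
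\end{cor}

\begin{proof}

Extend \eqref{e:c2} linearly to $0$-cycles on $M$. Pulling $\CF$ back to the normalizations of curves in $M$, we see that this map respects rational equivalence and algebraic equivalence.
In either case it follows that \eqref{e:c2} is constant on connected components.

\end{proof}

\begin{rem}
We have $H^3(X,\BQ)=0$ and $H^2(X,\CO_X)=0$. For such $X$, the Bloch--Beilinson conjectures (see \cite{Ja}) predict that $\CH^2(X)\otimes \BQ$ injects into $H^4(X,\BQ)$.
So they imply condition (b).
\end{rem}

\section{Some questions} \label{s:questions}

\ssec{Removing the hypothesis on the second Chern class}

\sssec{}

Condition (b) of Corollary \ref{c:ci} is stronger than what the proof uses. By Proposition \ref{p:criterion}, it would be enough to know that
$$\CH^2(X)/2\to \CH^2(X_K)/2$$
is surjective for every function field $K$. Even less is needed, namely that $\ol w:\CH^2(X_K)\to W(K)$ takes values in the image of $W(\BC)$.
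We do not know either statement for the sextic.

\sssec{}

When $H^3(X,\BQ)\neq 0$, the class $c_2(\CF_t)$ may move in the intermediate Jacobian of $X$, and our argument gives no reason for $M$ to be split.
We do not know whether the Borisov--Joyce class of an oriented moduli space can then fail to be algebraic.

\end{document}
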